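\documentclass[journal,10pt,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xs}{\widetilde{\mathcal{X}}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Privacy, Secrecy, and Storage with Unlimited\\ Enrollments of Hidden Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Key agreement is studied for a hidden identifier that is enrolled an unlimited number of times. The encoders do not see each other's outputs, their measurement noise may be dependent, and all helper data are public. Two reliability criteria are shown to give different answers. If a vanishing fraction of the key symbols may be wrong, then for every finite memoryless source the entire single-enrollment key-leakage-storage region is achieved with keys that are exactly independent of the helper data of infinitely many enrollments. If the whole key must be recovered, then the key rate of every scheme is at most $\log(1/\varepsilon)+13$ bits, where $\varepsilon$ is the Doeblin coefficient of the channel from the encoder measurement to the decoder measurement and the enrollment noise has full support. This bound can be arbitrarily smaller than the mutual information. It is tight up to the additive constant for large alphabets with erasures, and its proof shows that reusable keys must come from permutation groups. Exact keys are shown to lose only a second-order term for very noisy identifiers. Finally, enrollment noise is shown to increase the joint privacy leakage per key bit.
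\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{} key derived from a physical unclonable function (PUF) or a biometric is rarely derived only once. A device may be enrolled again after a reset, and a finger may be registered with many services. Every enrollment takes a new noisy measurement and publishes new \emph{helper data}. An eavesdropper can collect all of these records.

The limits for one enrollment are well understood. They follow from the source model of \cite{AC,Maurer}, with a privacy constraint added in \cite{IW}. G\"unl\"u and Kramer \cite{GK} pointed out that the encoder sees only a noisy version $\Xt$ of a \emph{hidden} identifier $X$, and they found the key-leakage-storage region for this case. The largest key rate is $I(\Xt;Y)$, where $Y$ is the decoder measurement. Their reason for measuring leakage about $X$ is that other encoders may use the same identifier. Their region does not say what happens to the key when those encoders actually publish helper data.

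This is the \emph{reusability} problem of Boyen \cite{Boyen}. Linear syndrome schemes tolerate any number of enrollments if the source and the noise satisfy a symmetry condition \cite{Kusters17,KGW}, but they can fail for biased identifiers \cite{Delvaux}. A reusable scheme for biased bits is obtained in \cite{Maes} from von Neumann's pairing \cite{vN}, at a loss in rate. Capacity regions are known when the enrollments are noiseless \cite{LHP} and when decoders have the earlier helper data \cite{KW}. For two separate noisy enrollments with equal channels, \cite{KGW} gives the key capacity and \cite{Gunlu21} gives inner and outer bounds with leakage and storage constraints. Arbitrarily dependent enrollments are handled under computational assumptions in \cite{Canetti}. We know of no earlier information-theoretic rate region for unlimited enrollments of a general hidden source, and of no earlier key-rate converse that exploits their number.

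\subsection{Motivation}
The designer of an encoder does not control how often an identifier will be enrolled. The designer also cannot know how the noise in one enrollment depends on the noise in another, since temperature, aging, and finger placement affect many measurements at once. We therefore ask for secrecy against infinitely many enrollments with any memoryless dependence.

Random binning fails this test. Each new bin index tells the eavesdropper something new about $X^N$, until nothing is left to hide. A reusable encoder must make all helper data reveal \emph{the same} part of an identifier that no encoder sees. Linear codes do this by using a symmetry of the noise. We use a symmetry that every memoryless source has: its cells can be permuted. We then show that, against dependent noise, no other symmetry is available.

\subsection{Models for Identifier Outputs}
As in \cite{GK}, the identifier consists of $N$ independent and identically distributed (i.i.d.) cells with finite alphabets. We assume no uniformity and no channel symmetry. The symbols $\Xt$ and $Y$ may be vectors, so any numbers of encoder and decoder measurements are covered.

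\subsection{Summary of Contributions and Organization}
\begin{itemize}
\item Under a symbol-error criterion, we show that the region of \cite{GK} is achieved with perfect secrecy against infinitely many enrollments (Theorem~\ref{th:region}). The encoder publishes a sorted list of short blocks and keeps their original order as the key.
\item For exact key recovery, we give two perfectly reusable schemes (Theorem~\ref{th:lower}). One has a loss of second order for weakly correlated measurements. The other achieves a R\'enyi-type rate.
\item We prove a converse for exact recovery that holds for all encoders (Theorem~\ref{th:upper}). It shows that mutual information is not the key capacity under unlimited reuse, and that the gap can be arbitrarily large.
\item We bound the joint privacy leakage of many enrollments (Theorem~\ref{th:leak}). Enrollment noise can lower the leakage of one enrollment \cite{GK}, but it raises the joint leakage per key bit.
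\end{itemize}

We build on several ideas. Extracting perfect randomness from the order of exchangeable samples goes back to von Neumann \cite{vN} and Elias \cite{Elias}. The decoder for our sorted list solves a database alignment problem, whose thresholds are known for exact \cite{CMK} and almost exact \cite{SGE} recovery. Boyen \cite{Boyen} related reusable sketches to groups for perturbations that the attacker chooses. The group theory in our converse follows the approach that Kempe, Pyber, and Shalev \cite{KPS} used to bound the order of a permutation group by its minimal degree.

Section~\ref{sec:model} states the model and the results, and Section~\ref{sec:compare} evaluates them. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability proofs and the converses. The Appendix proves a mixing lemma for permutation groups.

\subsection{Notation}
Logarithms are to the base $2$, and $[m]=\{1,\ldots,m\}$. A superscript denotes a string over cells, and the subscript $\ell$ indexes enrollments. We write $M_{1:\infty}=(M_1,M_2,\ldots)$. The binary entropy function is $H_b$. The symmetric and alternating groups on $[d]$ are $\Sym(d)$ and $\Alt(d)$. The set of points moved by a permutation $g$ is $\supp g$. For a string $a$, we put $(a\circ g)_i=a_{g(i)}$.

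\section{System Models and Rate Regions}\label{sec:model}
\subsection{System Models}
Fix a source $Q_X$ and channels $P_{\Xt|X}$ and $P_{Y|X}$. A \emph{measurement process} is a joint law of $(X,\Xt_1,\Xt_2,\ldots)$ in which each pair $(X,\Xt_\ell)$ has the law $Q_XP_{\Xt|X}$. The dependence among the $\Xt_\ell$ is otherwise arbitrary. The process has \emph{independent noise} if the $\Xt_\ell$ are conditionally independent given $X$. The $N$ cells are i.i.d. copies of the process, and $Y^N$ is obtained from $X^N$ through the memoryless channel $P_{Y|X}$ with separate noise.

Enrollment $\ell$ applies the encoder to $\Xt_\ell^N$, with its own local randomness, and obtains a key $S_\ell\in\mathcal{S}$ and helper data $M_\ell$ from finite sets. All enrollments use the same encoder, and none sees the outputs of another. The decoder computes $\hat S_\ell$ from $(Y^N,M_\ell)$. The eavesdropper sees $M_{1:\infty}$. We drop $\ell$ when only one enrollment is involved.

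A sequence of codes with $N\to\infty$ has the rates $(R_s,R_l,R_m)$ if
\begin{alignat}{2}
\log|\mathcal{S}|&=NR_s+o(N)&\qquad&(\text{key})\\
I(X^N;M)&\le NR_l+o(N)&&(\text{privacy})\\
H(M)&\le NR_m+o(N)&&(\text{storage}).
\end{alignat}
The sequence is \emph{perfectly reusable} if, for every measurement process and every $\ell$, the key $S_\ell$ is uniform and independent of $M_{1:\infty}$. It is \emph{weakly reusable} if, for every process and every $\ell$,
\begin{align}
H(S_\ell|M_{1:\infty})\ge NR_s-o(N).\label{eq:weak}
\end{align}
It has \emph{exact recovery} if $\Pr[\hat S\ne S]\to0$. It has \emph{symbol recovery} if the keys are strings of $m$ symbols from an alphabet of size $a\ge2$, where $m\log a=O(N)$, and
\begin{align}
P_{\mathrm{sym}}=\frac1m\sum_{r=1}^m\Pr[\hat S(r)\ne S(r)]\to0.
\end{align}
In both cases Fano's inequality, applied to the key or to each symbol, gives
\begin{align}
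H(S|M,Y^N)=o(N).\label{eq:fano}
\end{align}

\begin{remark}\normalfont
As in \cite{Kusters17,KGW} and in the outsider model of \cite{Boyen}, each key is protected separately and no key is disclosed. One cannot ask for infinitely many independent keys, because $Y^N$ and the helper data essentially determine each of them.
\end{remark}

\subsection{Key-leakage-storage Regions}
The single-enrollment region of \cite[Theorem 1]{GK} is the set $\mathcal{R}_1$ of triples that satisfy
\begin{align*}
0\le R_s&\le I(U;Y),\\
R_l&\ge I(U;X)-I(U;Y),\\
R_m&\ge I(U;\Xt)-I(U;Y)
\end{align*}
for some Markov chain $U-\Xt-X-Y$.

\begin{theorem}\label{th:region}
The closure of the set of rate triples of perfectly reusable code sequences with symbol recovery is $\mathcal{R}_1$. Every triple in $\mathcal{R}_1$ is approached by such sequences that use $O(N^2)$ operations and have $P_{\mathrm{sym}}\le N^{-\theta}$, where $\theta\in(0,1]$ depends on the sequence.
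\end{theorem}

The remaining symbol errors can be corrected if the number of enrollments grows slowly enough.

\begin{corollary}\label{cor:poly}
Every triple in $\mathcal{R}_1$ is approached by code sequences with uniform keys, exact recovery, and $I(S_\ell;M_{1:L})=o(N)$ for all $\ell\le L\le N^{\theta/4}$ and all measurement processes.
\end{corollary}

\subsection{Exact Keys}
Let $C_\infty$ be the supremum of $R_s$ over weakly reusable code sequences with exact recovery. Clearly $C_\infty\le I(\Xt;Y)$. Define
\begin{align}
\kappa&=\sum_{u,y}\frac{P_{\Xt Y}(u,y)^2}{P_{\Xt}(u)P_Y(y)}-1,\\
\beta(u,u')&=\sum_y\sqrt{P_{Y|\Xt}(y|u)P_{Y|\Xt}(y|u')},\\
\varepsilon&=\sum_y\min_uP_{Y|\Xt}(y|u),
\end{align}
where symbols of probability zero are omitted. These are the $\chi^2$-information, the Bhattacharyya coefficient, and the Doeblin coefficient. Let $\Xt'$ be an independent copy of $\Xt$.

\begin{theorem}\label{th:lower}
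We have
\begin{align}
C_\infty&\ge-\tfrac12\log\Ex\big[\beta(\Xt,\Xt')^2\big]\label{eq:lowA}
\end{align}
and, if $\kappa\le1/2$,
\begin{align}
C_\infty&\ge I(\Xt;Y)-3\kappa^2.\label{eq:lowB}
\end{align}
Both rates are approached with perfect reusability.
\end{theorem}

\begin{theorem}\label{th:upper}
If all entries of $P_{\Xt|X}$ are positive and $\varepsilon>0$, then
\begin{align}
C_\infty\le\log\frac1\varepsilon+13.\label{eq:upper}
\end{align}
\end{theorem}

The bound (\ref{eq:upper}) does not depend on the alphabet sizes, and it holds however weak the enrollment noise is.

\subsection{Joint Privacy Leakage}
Let $s_{\mathrm E}$ be the supremum of $I(T;\Xt)/I(T;X)$ over Markov chains $T-X-\Xt$, and define $s_{\mathrm D}$ in the same way with $Y$ in place of $\Xt$. These constants do not change if the variables are replaced by i.i.d. strings \cite{AGKN}.

\begin{theorem}\label{th:leak}
Suppose that the noise is independent. Every code sequence that satisfies (\ref{eq:fano}) and $H(S|M)\ge NR_s-o(N)$ with $R_s>0$ has, for each fixed $L$,
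\begin{align}
\liminf_{N\to\infty}\frac1NI(X^N;M_{1:L})\ge\frac{(1-s_{\mathrm D})R_s}{s_{\mathrm D}(s_{\mathrm E}+1/L)}.\label{eq:leaklow}
\end{align}
For each $R_s\in(0,I(\Xt;Y))$ there is a perfectly reusable sequence with symbol recovery and
\begin{align}
I(X^N;M_{1:\infty})\le N(H(X)-R_s)+o(N).\label{eq:leakup}
\end{align}
\end{theorem}

\section{Model Comparisons}\label{sec:compare}
\subsection{Large Alphabets with Erasures}
Let $X$ be uniform on $q$ symbols. Let $\Xt=X$ with probability $1-1/q$, and let $\Xt$ be a fresh uniform symbol otherwise. Let $Y$ be $X$ erased with a fixed probability $\varepsilon_0\in(0,1)$. This models precise features that are often occluded. Then $\varepsilon\ge\varepsilon_0$, and $\beta(u,u')\to\varepsilon_0$ for $u\ne u'$ as $q\to\infty$. Theorems~\ref{th:lower} and~\ref{th:upper} give
\begin{align}
\log\frac1{\varepsilon_0}-o(1)\le C_\infty\le\log\frac1{\varepsilon_0}+13,
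\end{align}
whereas $I(\Xt;Y)=(1-\varepsilon_0)\log q-o(1)$. Table~\ref{tab:rates} lists the resulting capacities. Neither exact recovery nor unlimited reuse causes the loss alone. In particular, some restriction on $L$ in Corollary~\ref{cor:poly} is necessary.

\begin{table}[t]
\centering
\caption{Key capacities for the erasure example as $q\to\infty$.}
\label{tab:rates}
\begin{tabular}{|c|c|c|}
\hline
Enrollments & Recovery & Key capacity\\
\hline
one & exact & $(1-\varepsilon_0)\log q-o(1)$\\
$N^{o(1)}$ & exact & $(1-\varepsilon_0)\log q-o(1)$\\
unlimited & symbol & $(1-\varepsilon_0)\log q-o(1)$\\
unlimited & exact & $\log(1/\varepsilon_0)+O(1)$\\
\hline
\end{tabular}
\end{table}

\subsection{Binary Identifiers}
Let $X$ be a uniform bit that is measured through binary symmetric channels with crossover probabilities $p_{\mathrm E}<1/2$ and $p_{\mathrm D}<1/2$, as in \cite[Sec.~IV]{GK}. Then $s_{\mathrm E}=(1-2p_{\mathrm E})^2$, $s_{\mathrm D}=(1-2p_{\mathrm D})^2$, $\kappa=s_{\mathrm E}s_{\mathrm D}$, and $I(\Xt;Y)\ge\kappa/(2\ln2)$. By (\ref{eq:lowB}), the ratio $C_\infty/I(\Xt;Y)$ tends to one as $\kappa\to0$.

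For one enrollment, the infimum of the privacy leakage per key bit in $\mathcal{R}_1$ is $(1-s_{\mathrm D})/s_{\mathrm D}$, whatever $p_{\mathrm E}$ is. By Theorem~\ref{th:leak}, the corresponding infimum for the joint leakage of unlimited enrollments, with symbol recovery, lies between
\begin{align}
\frac{1-s_{\mathrm D}}{s_{\mathrm E}s_{\mathrm D}}\qquad\text{and}\qquad\frac{2\ln2}{s_{\mathrm E}s_{\mathrm D}}.
\end{align}
For fixed $p_{\mathrm D}>0$ it therefore grows like $(1-2p_{\mathrm E})^{-2}$.

\subsection{Mismatched Code Design}
It is shown in \cite{GK} that a code designed for a wrong source model can leak its key. This cannot happen for the codes of Theorems~\ref{th:region} and~\ref{th:lower}. Their secrecy rests only on Lemma~\ref{lem:inv} below, which needs nothing but exchangeable cells. A wrong bias, a wrong noise model, or an unknown temperature common to all cells can hurt reliability, but the key remains uniform and independent of all helper data.

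\section{Achievability Proofs}\label{sec:ach}
All secrecy claims follow from one observation. Let a group $\Gamma$ act on the cells by permutations, and let it act transitively on $\mathcal{S}$. Call the encoder \emph{equivariant} if the following holds for all $\gamma\in\Gamma$ and all inputs: when the input yields $(S,M)$, the input permuted by $\gamma$ yields a pair with the law of $(\gamma S,M)$.

\begin{lemma}\label{lem:inv}
An equivariant encoder is perfectly reusable.
\end{lemma}
\begin{IEEEproof}
Permute the cells of all measurements by the same $\gamma$. This does not change their joint law. By equivariance, and since the encoders use independent local randomness, $(S_\ell,M_{1:\infty})$ and $(\gamma S_\ell,M_{1:\infty})$ have the same law. By transitivity, $\Pr[S_\ell=s,\,M_{1:\infty}\in\mathcal{A}]$ does not depend on $s$ for any event $\mathcal{A}$.
\end{IEEEproof}

\subsection{Achievability Proof for Theorem~\ref{th:region}}
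\subsubsection{Overview}
We cut the quantized measurement into $m$ blocks of length about $(\log m)/R$. The sorted list of the blocks is public, and their order carries $\log m!$ bits, which is a rate of $R$. The decoder can place almost every block if $R$ is below the mutual information. Further enrollments let the eavesdropper learn the list ever more precisely, but they say nothing about the order.

\subsubsection{Proof}
Fix $(R_s,R_l,R_m)\in\mathcal{R}_1$ with $R_s>0$, since the case $R_s=0$ is trivial. Let $0<\delta<R_s/2$.

\emph{Quantization:} Take a single-enrollment code of some length $k_0$ from \cite[Theorem 1]{GK}, and let $J=(S_0,M_0)$ be its output. Write $\mathbf{X}=X^{k_0}$ and $\mathbf{Y}=Y^{k_0}$. We have $H(J)\le H(S_0)+H(M_0)$, $I(J;\mathbf{X})\le H(S_0)+I(M_0;\mathbf{X})$, and $I(J;\mathbf{Y})\ge H(S_0|M_0)-H(S_0|M_0,\mathbf{Y})$. The code can thus be chosen so that
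\begin{align}
H(J)&\le k_0(R_s+R_m+\delta),\nonumber\\
I(J;\mathbf{X})&\le k_0(R_s+R_l+\delta),\label{eq:J}\\
I(J;\mathbf{Y})&\ge k_0(R_s-\delta).\nonumber
\end{align}
This code stays fixed. Put $R=k_0(R_s-2\delta)$, $m=\lfloor2^{kR}\rfloor$, $n=km$, and $N=k_0n$, and let $k\to\infty$.

\emph{Encoding:} Compute $J^n$ and cut it into blocks $J_{(1)},\ldots,J_{(m)}$ of length $k$. The helper data $M$ is the list of these blocks in lexicographic order. The key is the permutation $S\in\Sym(m)$ with $M(r)=J_{(S(r))}$ for all $r$, chosen uniformly if there are ties. We regard $S$ as a string in $[m]^m$. Note that $\log m!=nR+o(n)$ and $m\log m=O(N)$.

\emph{Secrecy:} Moving block $j$ to position $\gamma(j)$ for all $j$ leaves $M$ unchanged and replaces $S$ by $\gamma S$. Lemma~\ref{lem:inv} applies with $\Gamma=\Sym(m)$.

\emph{Decoding:} Let $\imath$ be the information density of $k$ copies of $(J,\mathbf{Y})$. The decoder outputs for $\hat S(r)$ an index $j$ that maximizes $\imath(M(r);\mathbf{Y}_{(j)})$.

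\emph{Error Probability:} Choose $\eta>0$ with $R+\eta<I(J;\mathbf{Y})$, and put $\tau=k(R+\eta)$. The symbol $r$ with $S(r)=j$ is correct if $\imath(J_{(j)};\mathbf{Y}_{(j)})>\tau$ and $\imath(J_{(j)};\mathbf{Y}_{(j')})\le\tau$ for all $j'\ne j$. The first condition fails with probability at most $2^{-ck}$ for some $c>0$, by Hoeffding's inequality. For $j'\ne j$ the two arguments are independent, so $\Ex[2^\imath]\le1$ and the condition fails with probability at most $2^{-\tau}$. Hence
\begin{align}
P_{\mathrm{sym}}\le2^{-ck}+2^{-\eta k}\le N^{-\theta}
\end{align}
for some $\theta\in(0,1]$ and all large $k$.

\emph{Storage and Privacy-leakage Rates:} The list $M$ is a function of $J^n$, and $S-J^n-X^N-Y^N$ is a Markov chain. Since $S$ is uniform given $M$, (\ref{eq:fano}) yields
\begin{align*}
H(J^n|M)\ge I(J^n;X^N|M)\ge I(S;Y^N|M)=nR-o(n).
\end{align*}
Therefore
\begin{align*}
H(M)&\le n(H(J)-R)+o(n),\\
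I(X^N;M)&\le n(I(J;\mathbf{X})-R)+o(n).
\end{align*}
By (\ref{eq:J}), we achieve $(R_s-2\delta,R_l+3\delta,R_m+3\delta)$. The decoder's $O(m^2k)$ operations dominate the running time. \hfill$\blacksquare$

The same construction with $k_0=1$, $J=\Xt$, and $R=R_s$ proves (\ref{eq:leakup}), because
\begin{align*}
H(X^N|M_{1:\infty})&\ge H(S_1|M_{1:\infty})-H(S_1|X^N,M_1)\\
&\ge\log m!-H(S_1|Y^N,M_1).
\end{align*}

\subsection{Proof of Corollary~\ref{cor:poly}}
View $S$ as a word of length $m$ over a prime field of size in $(m,2m]$. Append to the helper data its syndrome for a Reed--Solomon code that corrects $t=\lceil mN^{-\theta/2}\rceil$ errors. By Markov's inequality, the whole key is recovered except with probability $N^{-\theta/2}$. A syndrome has at most $2t\log(2m)=O(N^{1-\theta/2})$ bits, so the rates do not change. The key is independent of all the lists. Its mutual information with the helper data of $L\le N^{\theta/4}$ enrollments is thus at most the total syndrome length, which is $O(N^{1-\theta/4})$. \hfill$\blacksquare$

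\subsection{Achievability Proof for Theorem~\ref{th:lower}}
\subsubsection{Proof of (\ref{eq:lowA})}
Use the sorting encoder with $J=\Xt$ and $m=\lfloor2^{kR}\rfloor$. We apply \cite[Theorem 1]{CMK}, which states the following. Suppose that two databases of $m$ entries are matched by a uniform bijection, and that the matched pairs are i.i.d. with law $P$. Let $\mathsf{Z}$ be the matrix with entries $\sqrt{P(u,y)}$. If $-\log\tr\big((\mathsf{Z}\mathsf{Z}^{\mathsf T})^2\big)-2\log m\to\infty$, then the bijection can be recovered exactly with probability tending to one.

The decoder obtains this situation, with $P=P_{\Xt Y}^{k}$, by putting the list in a uniformly random order. The trace equals $\Ex[\beta(\Xt,\Xt')^2]^k$. Thus every $R$ below the right side of (\ref{eq:lowA}) gives exact recovery.

\subsubsection{Proof of (\ref{eq:lowB})}
Let $p$ be a prime and cut $\Xt^N$ into $n$ blocks of length $p$. Describe a block by its least cyclic rotation $V$ and by the shift $A\in\mathbb{F}_p$ that carries $V$ to the block. For a constant block, draw $A$ uniformly. Then $A$ is uniform and independent of $V$. The case $p=2$ is the pairing used in \cite{vN,Maes}.

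Linear codes achieve the Slepian--Wolf limit \cite{Csiszar}. Hence there is a matrix $\mathsf{H}$ over $\mathbb{F}_p$ of full row rank, with $nH(A|V,Y^p)/\log p+o(n)$ rows, such that $A^n$ can be recovered from $(\mathsf{H}A^n,V^n,Y^N)$ with vanishing error probability. Let the rows of $\mathsf{G}$ complete those of $\mathsf{H}$ to a basis, and put
\begin{align}
M=(V^n,\mathsf{H}A^n),\qquad S=\mathsf{G}A^n.
\end{align}
Rotating the blocks by the entries of $c\in\ker\mathsf{H}$ preserves $M$ and adds $\mathsf{G}c$ to $S$. This action on the keys is transitive, so Lemma~\ref{lem:inv} applies. The key rate is
\begin{align}
\frac1pI(A;Y^p|V)=I(\Xt;Y)-\frac1pI(V;Y^p).\label{eq:cyc}
\end{align}

To bound the loss, let $\phi=P_{\Xt Y}/(P_{\Xt}P_Y)$ and $\phi_a=\prod_{i\in\mathbb{F}_p}\phi(\Xt_{i+a},Y_i)$, where the subscripts now index the cells of a block. The likelihood ratio of $(V,Y^p)$ is $p^{-1}\sum_a\phi_a$. Take expectations with $\Xt^p$ and $Y^p$ independent. Then $\Ex[\phi_a^2]=(1+\kappa)^p$. For $a\ne b$, the factors of $\phi_a\phi_b$ form one cycle of length $2p$, since $p$ is prime. So $\Ex[\phi_a\phi_b]=\tr((\mathsf{B}\mathsf{B}^{\mathsf T})^p)$, where $\mathsf{B}=P_{\Xt Y}/\sqrt{P_{\Xt}P_Y}$. One singular value of $\mathsf{B}$ is $1$, and the squares of the others sum to $\kappa$. Hence $\Ex[\phi_a\phi_b]\le1+\kappa^p$, and Jensen's inequality gives
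\begin{align*}
I(V;Y^p)\le\log\Big(1+\frac{(1+\kappa)^p-1+(p-1)\kappa^p}{p}\Big).
\end{align*}
For $0<\kappa\le1/2$, Bertrand's postulate provides a prime with $x=p\kappa\in[1,2]$. Then $(p-1)\kappa^p\le1/4$, so the numerator is at most $e^x-3/4\le2x^2$. The loss in (\ref{eq:cyc}) is at most $2x^2p^{-2}\log e<3\kappa^2$. The case $\kappa=0$ is trivial. \hfill$\blacksquare$

\section{Converses}\label{sec:conv}
The converse for Theorem~\ref{th:region} is that of \cite[Sec.~VI]{GK}, which uses reliability only through (\ref{eq:fano}).

\subsection{Converse for Theorem~\ref{th:upper}}
\subsubsection{Overview}
We first construct a measurement process that reveals $\Xt^N$ up to the action of a permutation group $\Gamma$. If $\Gamma$ is large, then it has many elements that move few cells. The decoder cannot notice such an element when these cells are erased, so the key must be stable under it. A random walk with these elements spreads over most of $\Gamma$, and this leaves few stable keys.

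Call a distribution $\nu$ on $\Gamma$ \emph{symmetric} if $\nu(h)=\nu(h^{-1})$ for all $h$. Let $\mu_t$ be the law of a product of $T$ independent samples of $\nu$, where $T$ is Poisson with mean $t$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:mix}
Fix $\varepsilon,\alpha\in(0,1)$ and put $\lambda=\log(1/\varepsilon)$. Every group $\Gamma\le\Sym(N)$ has a symmetric distribution $\nu$ such that independent $h,h'\sim\nu$ satisfy
\begin{align}
\xi:=\Ex\big[\varepsilon^{-|\supp h\,\cap\,\supp h'|}\big]-1=O(N^{\alpha-1}\log^4N),\label{eq:overlap}
\end{align}
and such that, for all $t\ge N\log^4N$ and $g\in\Gamma$,
\begin{align}
\mu_t(g)\le\frac{2^B}{|\Gamma|},\qquad B=N\Big(13+\frac\lambda\alpha+o(1)\Big).\label{eq:mix}
\end{align}
The terms $O(\cdot)$ and $o(\cdot)$ depend only on $\varepsilon$ and $\alpha$.
\end{lemma}

\subsubsection{Proof}
If $\varepsilon=1$, then $I(\Xt;Y)=0$, so assume $\varepsilon<1$. Consider a weakly reusable sequence with error probability $\delta_N\to0$. For $a\in\Xs^N$, let $\Phi(a)$ be the law of $M$ when the encoder input is $a$. Define
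\begin{align}
\Gamma=\{g\in\Sym(N):\Phi(a\circ g)=\Phi(a)\text{ for all }a\}.
\end{align}
Let $\mathcal{D}$ be the set of coordinates on which $\Phi$ does not depend. The group $\Gamma$ maps $\mathcal{D}$ to itself and contains all permutations of $\mathcal{D}$. Let $O$ be the $\Gamma$-orbit of $\Xt_1^N$.

\emph{The Eavesdropper Learns the Orbit:} Give cell $i$ the state $\Omega_i=(X_i,W_i)$, where $W_i$ is uniform on $[0,1)$ and independent of $X_i$. Call a map $f:\mathcal{X}\times[0,1)\to\Xs$ \emph{admissible} if $f(x,W_i)$ has the law $P_{\Xt|X}(\cdot|x)$ for every $x$. Since $P_{\Xt|X}$ is positive, any values prescribed on finitely many disjoint sets $\{x\}\times\mathcal{I}$, with dyadic intervals $\mathcal{I}$ of small total length, extend to an admissible map. Fix one extension for each prescription. We obtain a countable family $\mathcal{F}$ that realizes any values at any finitely many distinct points.

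Let $f_1,f_2,\ldots$ list each member of $\mathcal{F}$ infinitely often, and put $\Xt_\ell^N=f_\ell(\Omega^N)$, with $f_\ell$ applied to each cell. This is a measurement process, and it does not depend on the code. By the law of large numbers, $M_{1:\infty}$ almost surely determines $\Phi(f(\Omega^N))$ for all $f\in\mathcal{F}$.

Let $\bar\Omega^N$ be a conditionally independent copy of $\Omega^N$ given $M_{1:\infty}$. Almost surely, each of the two strings has distinct entries and
\begin{align}
\Phi(f(\Omega^N))=\Phi(f(\bar\Omega^N))\quad\text{for all }f\in\mathcal{F}.\label{eq:same}
\end{align}
Let $\mathcal{J}$ be the set of $i$ for which $\bar\Omega_i$ occurs in $\Omega^N$. Choose $g\in\Sym(N)$ with $\bar\Omega_i=\Omega_{g(i)}$ for $i\in\mathcal{J}$. By (\ref{eq:same}) and the choice of $\mathcal{F}$, we have $\Phi(a)=\Phi(b)$ whenever $b$ agrees with $a\circ g$ on $\mathcal{J}$. Taking $b=a\circ g$ shows that $g\in\Gamma$. Varying $b$ outside $\mathcal{J}$ shows that $[N]\setminus\mathcal{J}\subseteq\mathcal{D}$.

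It follows that $f_1(\bar\Omega^N)$ agrees with a member of $O$ outside $\mathcal{D}$. Its orbit $\bar O$ is therefore determined by $O$ and by its type on $\mathcal{D}$. Thus
\begin{align*}
H(O|M_{1:\infty})=H(\bar O|M_{1:\infty},O)\le|\Xs|\log(N+1).
\end{align*}
From now on we consider only the first enrollment. By (\ref{eq:weak}),
\begin{align}
NR_s\le H(S|O,M)+o(N).\label{eq:orbit}
\end{align}
For each $g\in\Gamma$, the pair $(\Xt^N\circ g,M)$ has the same law as $(\Xt^N,M)$. Hence $\Xt^N$ is uniform on $O$ given $(O,M)$.

\emph{The Key Is Stable:} Let $\mathcal{E}\subseteq[N]$ contain each cell independently with probability $\varepsilon$. By the definition of $\varepsilon$, the channel $P_{Y|\Xt}$ is a degraded version of an erasure channel with erasure probability $\varepsilon$. So there is a randomized decoder with error probability $\delta_N$ that sees only $M$, $\mathcal{E}$, and $\Xt^N$ outside $\mathcal{E}$. Let $\bar S=\sigma(\Xt^N,M)$ be the most likely key given $(\Xt^N,M)$. Then $\Pr[\bar S\ne S]\le\delta_N$, and the decoder outputs $\bar S$ except with probability $2\delta_N$. By Fano's inequality, (\ref{eq:orbit}) holds with $\bar S$ in place of $S$.

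Take $\nu$ from Lemma~\ref{lem:mix}. For $h\sim\nu$, the law of $\mathcal{E}\cup\supp h$ has the density $\Ex_h[\mathbf{1}\{\supp h\subseteq\mathcal{E}\}\varepsilon^{-|\supp h|}]$ with respect to the law of $\mathcal{E}$. The second moment of this density is $1+\xi$, so the two laws are within total variation distance $\sqrt\xi$.

Put $K=\log^5N$. Let $g=h_1\cdots h_T\sim\mu_K$ be independent of everything else, and let $\mathcal{E}'$ be the union of $\mathcal{E}$ and the supports of $h_1,\ldots,h_T$. Adding a support is a Markov kernel. By data processing and the triangle inequality, the laws of $\mathcal{E}'$ and $\mathcal{E}$ are within distance $K\sqrt\xi=o(1)$.

The strings $\Xt^N$ and $\Xt^N\circ g$ agree outside $\mathcal{E}'$. Each of them, together with $M$, has the original law and is independent of $\mathcal{E}'$. One run of the decoder with the erasure set $\mathcal{E}'$ therefore recovers both of their keys with high probability. We obtain
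\begin{align}
\delta':=\Pr[\sigma(\Xt^N\!\circ g,M)\ne\bar S]\le4\delta_N+2K\sqrt\xi\to0.\label{eq:stable}
\end{align}

\emph{There Are Few Stable Keys:} Fix $(O,M)$ and give $O$ the uniform measure. Let $\mathsf{P}$ be the Markov operator of the step $a\mapsto a\circ g$ with $g\sim\mu_K$. It is the exponential of a self-adjoint operator, so it is positive semidefinite. Let $\mathcal{A}\subseteq O$ be a level set of $\sigma(\cdot,M)$ with measure $\pi_{\mathcal A}>0$, and let $\zeta_{\mathcal A}=\langle\mathbf{1}_{\mathcal A},\mathsf{P}\mathbf{1}_{\mathcal A}\rangle/\pi_{\mathcal A}$ be the probability of staying in it. Put $t_0=\lceil N/\log N\rceil$, so that $Kt_0\ge N\log^4N$. Then
\begin{align}
\zeta_{\mathcal A}^{\,t_0}\stackrel{(a)}{\le}\frac{\langle\mathbf{1}_{\mathcal A},\mathsf{P}^{t_0}\mathbf{1}_{\mathcal A}\rangle}{\pi_{\mathcal A}}\stackrel{(b)}{\le}2^B\pi_{\mathcal A}
\end{align}
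where $(a)$ is Jensen's inequality for the spectral measure, and $(b)$ follows by (\ref{eq:mix}), since a uniform element of $\Gamma$ maps any point of $O$ to a uniform point.

So at most $2^{B+t_0}$ level sets have $\zeta_{\mathcal A}\ge1/2$. By (\ref{eq:stable}), the other level sets have total probability at most $2\delta'$ on average over $(O,M)$. Hence
\begin{align*}
H(\bar S|O,M)\le1+B+t_0+2\delta'\log|\mathcal{S}|=B+o(N).
\end{align*}
With (\ref{eq:orbit}), this gives $R_s\le13+\lambda/\alpha$. Let $\alpha\to1$. \hfill$\blacksquare$

\subsection{Converse for Theorem~\ref{th:leak}}
Put $U_\ell=(S_\ell,M_\ell)$ and $\Theta=I(U_{1:L};X^N)$. By the chain rule, some $\ell\le L$ has $I(U_\ell;X^N|U_{1:\ell-1})\le\Theta/L$. For independent noise, $U_{1:\ell-1}-X^N-\Xt_\ell^N-U_\ell$ is a Markov chain. So $I(U_\ell;U_{1:\ell-1})\le s_{\mathrm E}\Theta$, and
\begin{align}
NR_s-o(N)&\le I(U_\ell;Y^N)\le s_{\mathrm D}I(U_\ell;X^N)\nonumber\\
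&\le s_{\mathrm D}(s_{\mathrm E}+1/L)\Theta.\label{eq:l1}
\end{align}
Since $U_{1:L}-X^N-Y^N$ is a Markov chain, (\ref{eq:fano}) also gives
\begin{align}
I(X^N;M_{1:L})&\ge I(X^N;M_{1:L}|Y^N)\nonumber\\
&\ge I(X^N;U_{1:L}|Y^N)-o(N)\nonumber\\
&\ge(1-s_{\mathrm D})\Theta-o(N).\label{eq:l2}
\end{align}
Combining (\ref{eq:l1}) and (\ref{eq:l2}) proves (\ref{eq:leaklow}). \hfill$\blacksquare$

\section{Conclusion}
Every memoryless identifier can be enrolled infinitely often, with perfect secrecy and at the single-enrollment rates, if a vanishing fraction of the key symbols may be wrong. Exact keys behave differently. Under dependent noise they come from permutation groups, and their rate can stay bounded while the mutual information grows without limit.

We did not determine $C_\infty$ for every source. Our bounds agree to within $13$ bits for large alphabets with erasures and to within $3\kappa^2$ for weak correlations, but (\ref{eq:upper}) says nothing for binary identifiers. Theorem~\ref{th:upper} also needs dependent noise, and the exact-key capacity for independent asymmetric noise remains open. Finally, sorting needs very long identifiers near capacity, since its blocks have logarithmic length.

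\appendix[Proof of Lemma~\ref{lem:mix}]
We use the following published facts.
\begin{itemize}
\item[(F1)] A primitive subgroup of $\Sym(d)$ that does not contain $\Alt(d)$ has order at most $4^d$ \cite{PS}.
\item[(F2)] If a subgroup of a finite direct product of nonabelian finite simple groups projects onto every factor, then the factors can be partitioned so that the subgroup is the direct product of full diagonal subgroups of the parts \cite{Scott}.
\item[(F3)] For $d\ge7$, every automorphism of $\Alt(d)$ is a conjugation by an element of $\Sym(d)$ \cite{DM}.
\item[(F4)] Real symmetric matrices satisfy $\tr e^{\mathsf{A}+\mathsf{B}}\le\tr(e^{\mathsf{A}}e^{\mathsf{B}})$ \cite{Golden,Thompson}.
\end{itemize}

\subsection{The Structure Forest}
Choose a maximal chain of block systems in each orbit of $\Gamma$. The blocks form a forest whose roots are the orbits and whose leaves are the $N$ points. An internal node $v$ has $d_v\ge2$ children, each with $s_v$ points, and the stabilizer of $v$ induces a primitive group $P_v$ on them. We call $d_v$ the degree of $v$. We have $\sum_vd_v\le2N$. On the path from a point to its root, $s_v$ at least doubles at each step and $\sum_v\log d_v\le\log N$.

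Call $v$ \emph{giant} if $P_v\supseteq\Alt(d_v)$ and $d_v\ge\max\{17,s_v^2\}$. For any other node, (F1) and $d!\le d^d$ give $\log|P_v|\le4d_v+2d_v\log s_v$. Spread the second term over the $d_vs_v$ points of $v$. A point receives at most
\begin{align*}
2\Big(\frac{\log3}3+\sum_{j\ge2}\frac j{2^j}\Big)<4.1
\end{align*}
in total. Hence
\begin{align}
\sum_{v\text{ not giant}}\log|P_v|\le12.1N.\label{eq:nongiant}
\end{align}

\subsection{A Subnormal Series}
We shrink a group $G$ from $\Gamma$ to the trivial group. To \emph{settle} a node that $G$ fixes setwise means to replace $G$ by the kernel of its action on the children of the node. Each new group will be normal in the previous one, so $G$ is always subnormal in $\Gamma$.

While an unsettled giant exists, perform the following round. Let $d$ be the largest degree of an unsettled giant, and choose a prime $p\in(d/4,d/2]$. Call an unsettled node \emph{large} if it or one of its descendants has degree at least $p$. The children of an unsettled giant have at most $\sqrt d<p$ points. So no unsettled giant has a large proper descendant.
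\begin{enumerate}
\item Settle all large nodes that are not giant, from the top down. The remaining large nodes are disjoint giants, and $G$ fixes each of them.
\item Pass to the subgroup that acts by even permutations on the children of these giants. By subnormality, it induces $\Alt(d_v)$ or the trivial group at each of them. Settle those with trivial action, which does not change $G$.
\item If no giant of degree $d$ is left, end the round. Otherwise apply (F2) to the action of $G$ on the children of the large nodes, and choose a part that contains a node of degree $d$. We call this part a \emph{class}. By (F3), the children of its nodes can be numbered so that $G$ acts on the numbers in the same way at each node. Let $\mathcal{B}_j$ be the union of the children with number $j$. The \emph{bundles} $\mathcal{B}_1,\ldots,\mathcal{B}_d$ have a common size $k$. Settle the class. The quotient for this step is $\Alt(d)$.
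\end{enumerate}
When no giant is left, settle the other nodes from the top down. Step 2 costs an index of at most $2$ per giant over all rounds, and there are at most $2N/17$ giants. By (\ref{eq:nongiant}), all steps other than the settling of classes have total index at most $2^{13N}$.

\subsection{Elements with Small Support}
Consider $G$ just before a class is settled. We claim that every $3$-cycle of its bundles is induced by an element of $G$ that moves only points of these three bundles.

Take a $p$-cycle of bundles, which is even since $p\ge5$. By (F2), some $g\in G$ induces it and fixes the children of all large nodes outside the class. After replacing $g$ by a power with exponent coprime to $p$, we may assume that its order is a power of $p$. It still induces a $p$-cycle on the same bundles. If $g$ fixes a node outside the class, then it fixes the children of that node: the node is settled, or large, or of degree less than $p$. By induction from the roots, $g$ fixes all points outside the $p$ bundles.

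Since $2p-1\le d$, we can take two such elements $g,g'$ whose cycles share exactly one bundle $\mathcal{B}$. The commutator $gg'g^{-1}g'^{-1}$ moves only points of $\mathcal{B}\cup g\mathcal{B}\cup g'\mathcal{B}$, and it induces a $3$-cycle on these bundles. All $3$-cycles are conjugate in $\Alt(d)$, so conjugation by $G$ proves the claim. Fix one such \emph{lift} for each $3$-cycle, with inverse lifts for inverse cycles.

Call a class \emph{short} if
\begin{align}
3k\lambda\le\alpha\log(Nd^2),\label{eq:short}
\end{align}
and \emph{long} otherwise. A short class has $k=O(\log N)$. Let $\nu$ give each short class the mass $d/(2N)$, spread uniformly over its lifts, and put the remaining mass on the identity. This is a symmetric distribution.

\subsection{Proof of (\ref{eq:overlap})}
Given that $h$ belongs to a certain short class, $h'$ belongs to the same class and shares exactly $j\in\{1,2,3\}$ bundles with $h$ with probability $O(1/(Nd^{j-1}))$. By (\ref{eq:short}) and $d\le N$,
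\begin{align*}
\varepsilon^{-jk}\le(Nd^2)^{j\alpha/3}\le(Nd^{j-1})^\alpha.
\end{align*}
These cases contribute $O(N^{\alpha-1})$ to $\xi$.

Suppose next that $h$ and $h'$ belong to different classes and that their supports meet. Then a node of one class lies inside a bundle of the other, so the former class has $d=O(\log N)$. Applying (\ref{eq:short}) to that class gives $\varepsilon^{-|\supp h\cap\supp h'|}=O(N^\alpha\log^2N)$. A point lies under at most $\log N$ classes, so $h'$ moves it with probability at most $3\log N/(2N)$. The supports thus meet with probability $O(\log^2N/N)$. These cases contribute $O(N^{\alpha-1}\log^4N)$.

\subsection{Proof of (\ref{eq:mix})}
Consider a symmetric continuous-time random walk on a finite group $G$ with generator $\Delta$, and let $\mu$ be its law at time $1$. Put $Z_G(\Delta)=\tr e^\Delta=|G|\mu(\mathrm{id})$. Since $e^\Delta$ is positive semidefinite, $\mu(g)\le\mu(\mathrm{id})$ for all $g$. Let $\Delta_1$ generate a walk on $G$, and let $\Delta_2$ use only steps from a subgroup $G'$. If $\mu^{(1)}$ and $\mu^{(2)}$ are the two laws, then (F4) gives
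\begin{align}
Z_G(\Delta_1+\Delta_2)&\le|G|\sum_{g\in G'}\mu^{(1)}(g)\mu^{(2)}(g^{-1})\nonumber\\
&\le[G:G']\,\mu^{(1)}(G')\,Z_{G'}(\Delta_2).\label{eq:GT}
\end{align}
Apply (\ref{eq:GT}) along the subnormal series to the walk with step rates $t\nu$. When a short class is settled, let $\Delta_1$ consist of its lifts. At all other steps let $\Delta_1=0$. This bounds $|\Gamma|\max_g\mu_t(g)$ by a product with one factor per step. The steps that settle no class give at most $2^{13N}$.

\emph{Long Classes:} The factor is at most $d^d$. Spread its logarithm over the $dk$ points of the class, so that each receives $(\log d)/k$. Fix a point, and sum over the nodes above it that belong to long classes.
\begin{itemize}
\item Long classes have $k>\alpha\log N/(3\lambda)$. The nodes with at most $\log^2N$ points therefore contribute $O(\log\log N/\log N)$.
\item We have $k\ge s_v$. The nodes with $s_v>\log^2N$ therefore contribute at most $1/\log N$.
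\item At most one node remains. It contributes less than $\lambda/\alpha$, since $3k\lambda>\alpha\log(Nd^2)\ge3\alpha\log d$.
\end{itemize}
The long classes thus give at most $2^{N(\lambda/\alpha+o(1))}$.

\emph{Short Classes:} The factor is $Z_{\Alt(d)}$ for the walk in which every $3$-cycle has the rate
\begin{align*}
\rho=\frac{td/(2N)}{2\binom d3}\ge\frac{\log^4N}{d^2}.
\end{align*}
Apply (\ref{eq:GT}) along $\Alt(d)>\Alt(d-1)>\cdots>\Alt(2)$. At $\Alt(j)$, let $\Delta_1$ consist of the $3$-cycles whose largest moved point is $j$. Under $\Delta_1$, a tracked point leaves $j$ at rate $(j-1)(j-2)\rho$ and returns from any other place at rate $(j-2)\rho$. Solving this two-state chain gives
\begin{align}
Z_{\Alt(d)}\le\prod_{j=3}^d\Big(1+(j-1)e^{-j(j-2)\rho}\Big).
\end{align}
If $j\ge d/\log^{5/4}N$, then $j(j-2)\rho\ge(\log^{3/2}N)/3$ and the factor is $1+o(1/N)$. There are at most $d/\log^{5/4}N$ other factors, and each is at most $N$. Hence $\log Z_{\Alt(d)}\le d\cdot o(1)$, uniformly in $d$. Since the degrees sum to at most $2N$, the short classes give $2^{o(N)}$. Multiplying the three bounds proves (\ref{eq:mix}). \hfill$\blacksquare$

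\begin{thebibliography}{99}
\bibitem{AC} R. Ahlswede and I. Csisz\'ar, ``Common randomness in information theory and cryptography---Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 4, 1993.
\bibitem{Maurer} U. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.
\bibitem{IW} T. Ignatenko and F. M. J. Willems, ``Biometric systems: Privacy and secrecy aspects,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 4, no. 4, 2009.
\bibitem{GK} O. G\"unl\"u and G. Kramer, ``Privacy, secrecy, and storage with multiple noisy measurements of identifiers,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 13, no. 11, 2018; arXiv:1601.06756.
\bibitem{Boyen} X. Boyen, ``Reusable cryptographic fuzzy extractors,'' in \emph{Proc. ACM CCS}, 2004.
\bibitem{Kusters17} L. Kusters, T. Ignatenko, F. M. J. Willems, R. Maes, E. van der Sluis, and G. Selimis, ``Security of helper data schemes for SRAM-PUF in multiple enrollment scenarios,'' in \emph{Proc. IEEE ISIT}, 2017.
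\bibitem{KGW} L. Kusters, O. G\"unl\"u, and F. M. J. Willems, ``Zero secrecy leakage for multiple enrollments of physical unclonable functions,'' in \emph{Proc. Symp. Inf. Theory Signal Process. Benelux}, 2018.
\bibitem{Delvaux} J. Delvaux, D. Gu, I. Verbauwhede, M. Hiller, and M.-D. Yu, ``Efficient fuzzy extraction of PUF-induced secrets: Theory and applications,'' in \emph{Proc. CHES}, 2016.
\bibitem{Maes} R. Maes, V. van der Leest, E. van der Sluis, and F. Willems, ``Secure key generation from biased PUFs,'' in \emph{Proc. CHES}, 2015.
\bibitem{vN} J. von Neumann, ``Various techniques used in connection with random digits,'' \emph{Nat. Bur. Standards Appl. Math. Ser.}, vol. 12, 1951.
\bibitem{LHP} L. Lai, S.-W. Ho, and H. V. Poor, ``Privacy-security trade-offs in biometric security systems---Part II: Multiple use case,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 6, no. 1, 2011.
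\bibitem{KW} L. Kusters and F. M. J. Willems, ``Secret-key capacity regions for multiple enrollments with an SRAM-PUF,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 14, no. 9, 2019.
\bibitem{Gunlu21} O. G\"unl\"u, ``Multi-entity and multi-enrollment key agreement with correlated noise,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 16, 2021; arXiv:2005.08210.
\bibitem{Canetti} R. Canetti, B. Fuller, O. Paneth, L. Reyzin, and A. Smith, ``Reusable fuzzy extractors for low-entropy distributions,'' in \emph{Proc. EUROCRYPT}, 2016.
\bibitem{Elias} P. Elias, ``The efficient construction of an unbiased random sequence,'' \emph{Ann. Math. Statist.}, vol. 43, no. 3, 1972.
\bibitem{CMK} D. Cullina, P. Mittal, and N. Kiyavash, ``Fundamental limits of database alignment,'' in \emph{Proc. IEEE ISIT}, 2018; arXiv:1805.03829.
\bibitem{SGE} F. Shirani, S. Garg, and E. Erkip, ``A concentration of measure approach to database de-anonymization,'' in \emph{Proc. IEEE ISIT}, 2019.
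\bibitem{KPS} J. Kempe, L. Pyber, and A. Shalev, ``Permutation groups, minimal degrees and quantum computing,'' \emph{Groups Geom. Dyn.}, vol. 1, 2007; arXiv:quant-ph/0607204.
\bibitem{AGKN} V. Anantharam, A. Gohari, S. Kamath, and C. Nair, ``On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover,'' arXiv:1304.6133, 2013.
\bibitem{Csiszar} I. Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 4, 1982.
\bibitem{PS} C. E. Praeger and J. Saxl, ``On the orders of primitive permutation groups,'' \emph{Bull. London Math. Soc.}, vol. 12, 1980.
\bibitem{Scott} L. L. Scott, ``Representations in characteristic $p$,'' in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math., vol. 37, 1980.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}. Springer, 1996.
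\bibitem{Golden} S. Golden, ``Lower bounds for the Helmholtz function,'' \emph{Phys. Rev.}, vol. 137, 1965.
\bibitem{Thompson} C. J. Thompson, ``Inequality with applications in statistical mechanics,'' \emph{J. Math. Phys.}, vol. 6, 1965.
\end{thebibliography}

\end{document}
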